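\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bx}{\mathrm{Box}}
\begin{document}

\centerline{GROUP CONTRACTIONS: ALL SPINS, ALL FIELDS, AND ALL DIMENSIONS}
\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Under an infinite boost, the transverse rotations of a massive vector field
in four dimensions turn into gauge transformations. We determine this limit
for every spin, every finite-component covariant field and every dimension
$D\ge4$, and we prove a converse. The finite-dimensional contractions of an
irreducible representation of $Spin(D-1)$ correspond one-to-one to the faces
of the polytope of Lipschitz functions on its lattice of helicities. The
irreducible Lorentz fields give exactly the functions with a single peak.
Every finite-dimensional contraction, even of a reducible multiplet, is the
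infinite-momentum limit of a covariant field, and the least number of
irreducible components of that field is found. For tensor and spinor-tensor
potentials of mixed symmetry, the contracted rotations generate exactly the
pure-gauge polarizations.
\end{abstract}

\section{Introduction}\label{intro}

In 1939 \cite{wig39}, Wigner found that the spin of a massive particle is
governed by the rotation group, and that of a massless particle by the
Euclidean group $E(2)$. In 1953 \cite{iw53}, Inonu and Wigner obtained the
second group as a limit of the first. Han, Kim and Son \cite{hks83} and Kim
and Wigner \cite{kw} later showed that a Lorentz boost carries out this
limit. In Kim's account \cite{kim96}, the three-by-three rotation matrices
are contracted in two ways, one leading to a plane and the other to a
cylinder. The four-potential selects the cylinder, and its transverse
rotations become gauge transformations.

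Several parts of this picture have been extended. The translations of the
massless little group are known to generate gauge transformations for
linearized gravity and the Kalb-Ramond field \cite{scaria}. Massless limits of
symmetric tensor fields were studied in Ref.~\cite{mrs}. Recently, Nguyen
\cite{nguyen} followed the infinite boost on the Hilbert space of a particle
of any spin $s$ in four dimensions. There the translations act trivially, and
one obtains $2s+1$ separate helicities. In $D$ dimensions, Weinberg
\cite{wein20} conjectured and Distler \cite{distler} proved that the
translation-invariant vectors of an irreducible Lorentz representation are
described by its Young diagram with the first row removed (see
\cite{wein64} for $D=4$). This identifies one helicity of the limit, but does
not say what becomes of the others.

On the algebraic side, finite-dimensional contractions have been constructed
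from gradings \cite{mp91}, and for low-dimensional representations of $E(3)$
\cite{mnn}. Contraction families of modules have been classified for $SL(2)$
\cite{bhs}. To our knowledge, the following questions have had no general
answer.

\begin{itemize}
\item First, the plane and the cylinder are two contractions of spin one.
What are all the contractions of a given spin in $D$ dimensions?

\item Second, which of them does the boost of a given field select? Does
every contraction come from a boost?
\end{itemize}

The answer to the first question is geometrical. The helicities $\mu$
contained in a spin $\lambda$ fill a rectangular box in a lattice, and the
transverse rotations connect neighboring points in both directions. A
contraction is specified by a height function of slope at most one on the
box. It keeps the steps that rise by exactly one and discards the rest. There
are no other contractions (Result~1). For $D=4$ the box is a line, and our
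list consists of sums of the known string representations of $E(2)$
\cite{rdg}. We claim no novelty for that case of the list.

For the second question, take an irreducible field with highest weight
$(L,\nu)$, where $L$ is the length of the first row. We show that its
polarizations of helicity $\mu$ scale as the power
\begin{equation}\label{main}
h(\mu)=L-\sum_i|\mu_i-\nu_i|
\end{equation}
of energy/mass, whatever the spin, and that this $h$ is the height function
of the limit (Result~2). Conversely, every contraction of every
finite-dimensional multiplet is the limit of a boosted field, with one
irreducible component for each translation-invariant helicity (Result~3). For
potentials of mixed symmetry, the surviving steps produce all the pure-gauge
polarizations and nothing else (Result~4). The result of Ref.~\cite{kim96} is
the case $D=4$, $\lambda=1$, $(L,\nu)=(1,0)$. Table~I gives the dictionary.

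\begin{quote}Table I. The contraction for arbitrary spin and dimension.\end{quote}
\begin{center}
\begin{tabular}{ccc}
Massive, at rest & LINK & Infinite momentum\\[1mm]\hline\\[-2mm]
$Spin(D-1)$ & Contraction & $E(D-2)$\\[2mm]
Spin $\lambda$ & Branching & Box of helicities $\mu$\\[2mm]
Transverse rotations & Height function $h$ & Steps of slope one\\[2mm]
Irreducible field $(L,\nu)$ & Eq.~(\ref{main}) & Single peak at $\nu$\\[2mm]\hline
\end{tabular}
\end{center}

Section~\ref{lattice} classifies the contractions without reference to
space-time. Section~\ref{boosts} identifies them with Lorentz boosts in
light-cone coordinates. Section~\ref{gauge} treats the gauge transformations,
and Sec.~\ref{outlook} returns to the plane and the cylinder.

\section{Lattice Geometry of the Little Groups}\label{lattice}

Put $D=n+2$ with $n\ge2$, and $r=\lfloor n/2\rfloor$. All representations are
complex and finite-dimensional, and generators are written without the factor
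$i$. The massive little group is $K=Spin(n+1)$. It is generated by the
rotations $J_{ab}$ ($a,b=1,\dots,n$) of the subgroup $M=Spin(n)$ which fixes
the $z$ axis, and by the transverse rotations $Y_a$ in the $az$ planes. The
Euclidean algebra $e(n)$ is spanned by the $J_{ab}$ and commuting
translations $N_a$.

Let $K$ act on a space $U$. A {\em contraction} of $U$ is a representation
$\pi$ of $e(n)$ of the form
\begin{equation}\label{def}
\pi(J_{ab})=\lim_{j\to\infty}A_jJ_{ab}A_j^{-1},\qquad
\pi(N_a)=\lim_{j\to\infty}\frac1{R_j}A_jY_aA_j^{-1},
\end{equation}
where $R_j\to+\infty$ and the $A_j$ are arbitrary invertible operators on
$U$. The eigenvalues of $Y_a/R_j$ tend to zero, so the $\pi(N_a)$ are
nilpotent.

Let us first simplify the $A_j$. Every element $g$ of $M$ is the exponential
of an element of a fixed bounded set in the Lie algebra. Hence
$\rho_j(g)=A_jgA_j^{-1}$ converges uniformly to a representation $\pi(g)$ of
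$M$. The averages
\[
T_j=\int_M\pi(g)\rho_j(g)^{-1}\,dg
\]
tend to the identity and satisfy $T_j\rho_j(g)=\pi(g)T_j$. Replacing $A_j$ by
$T_jA_j$ leaves the limits (\ref{def}) unchanged and gives
$A_jgA_j^{-1}=\pi(g)$ for all large $j$. In particular, $\pi$ and $U$ are
equivalent under $M$. We now multiply every $A_j$ on the left by one fixed
$A_{j_0}^{-1}$. Up to equivalence of $\pi$, we may thus assume that the $A_j$
commute with $M$.

For the rest of this section, $U=U_\lambda$ is irreducible with highest
weight $\lambda$. Let $F_\mu$ be the irreducible representation of $M$ with
highest weight $\mu=(\mu_1,\dots,\mu_r)$. We call $\lambda$ the spin and
$\mu$ the helicity. By the branching rule \cite{books}, $U_\lambda$ is the
sum, with multiplicity one, of the $F_\mu$ with $\mu_i-\lambda_1$ integral
and
\begin{equation}\label{box}
\begin{array}{ll}
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_r\ge\mu_r\ge-\lambda_r
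&(n=2r),\\[1mm]
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_r\ge\mu_r\ge|\lambda_{r+1}|
&(n=2r+1).
\end{array}
\end{equation}
These points form a rectangular box, $\Bx(\lambda)$. We write
$|\mu-\mu'|=\sum_i|\mu_i-\mu'_i|$, and call two points neighbors if this
distance is one. The distance is also the length of a shortest path through
neighbors within the box. Let $P_\mu$ be the projector onto
$F_\mu\subset U_\lambda$.

We need the following property of the transverse rotations. For
$\mu\ne\mu'$ in the box,
\begin{equation}\label{blocks}
P_{\mu'}Y_aP_\mu\ne0\ \mbox{ for some }a
\quad\Longleftrightarrow\quad|\mu-\mu'|=1.
\end{equation}
This is contained in the formulas of Gelfand and Tsetlin \cite{gt}. Here is a
short derivation in the manner of Bracken and Green \cite{bg}. For $so(N)$,
the Casimir operator has the value $\sum_j\omega_j(\omega_j+N-2j)$ on the
representation with highest weight $\omega$. The product of this
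representation with $\C^N$ contains each dominant weight
$\omega\pm\epsilon_j$ once, where the $\epsilon_j$ are the unit vectors. It
contains nothing else, except possibly $\omega$ itself \cite{books}. Since
$Y_a$ is a vector under $M$, this gives the implication from left to right.

For the other direction, let $\mu'=\mu+\epsilon_i$. On
$\C^{n+1}\otimes U_\lambda$ consider
\[
\Omega_M=\frac{n-1}2-\sum_{a<b}J_{ab}\otimes J_{ab},\qquad
\Omega_K=\Omega_M-\sum_aY_a\otimes Y_a .
\]
The Casimir formula shows that every eigenvalue of $\Omega_K$ is $-1/2$ or one
of the $\pm l_j$, where $l_j=\lambda_j+\frac{n+1}2-j$. It also shows that
$\Omega_M$ equals $x=\mu_i+\frac{n+1}2-i$ on
$F_{\mu'}\subset\C^n\otimes F_\mu$, and $-x$ on
$F_\mu\subset\C^n\otimes F_{\mu'}$. Furthermore,
\[
(\Omega_K-\Omega_M)\sum_ae_a\otimes u_a=e_z\otimes\sum_aY_au_a ,
\]
and this map commutes with $M$.

The $Y_a$ are anti-Hermitian, so the blocks from $\mu$ to $\mu'$ vanish if and
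only if those from $\mu'$ to $\mu$ do. If they vanish, then
$\Omega_K=\Omega_M$ on both of the above subspaces, and both $x$ and $-x$ are
eigenvalues of $\Omega_K$. They cannot both be $-1/2$, so $|x|=|l_j|$ for
some $j$. But the $|l_j|$ decrease strictly with $j$, and (\ref{box}) gives
$|l_{i+1}|<x<l_i$, or $|x|<l_r$ when $n=2r$ and $i=r$. This contradiction
proves (\ref{blocks}).

A {\em height function} is a real function on the box with
$|h(\mu)-h(\mu')|\le|\mu-\mu'|$. We draw an arrow $\mu\to\mu'$ between
neighbors when $h(\mu')=h(\mu)+1$, and denote the set of arrows by
$\Gamma(h)$. The choice
\begin{equation}\label{AR}
A(R)=\sum_\mu R^{h(\mu)}P_\mu
\end{equation}
in Eq.~(\ref{def}) gives the contraction
\begin{equation}\label{pih}
\pi_h(J_{ab})=J_{ab},\qquad
\pi_h(N_a)=\sum_{(\mu\to\mu')\in\Gamma(h)}P_{\mu'}Y_aP_\mu .
\end{equation}

Let us show that every contraction $\pi$ is equivalent to some $\pi_h$. By
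Schur's lemma, $A_j=\sum_\mu a_j(\mu)P_\mu$. The diagonal blocks
$P_\mu Y_aP_\mu/R_j$ tend to zero. For an ordered pair of neighbors
$e=(\mu\to\mu')$, the block $P_{\mu'}Y_aP_\mu$ is multiplied by
\[
t_j(e)=\frac{a_j(\mu')}{R_j\,a_j(\mu)} ,
\]
which by (\ref{blocks}) must have a finite limit $t(e)$. Let $\Gamma$ be the
set of $e$ with $t(e)\neq0$.

Consider pairs $(v,y)$, where $v$ is a real function on the box and $y$ is a
real number, and the linear forms $\delta_e(v,y)=y-v(\mu')+v(\mu)$. At the
points $(\ln|a_j|,\ln R_j)$ we have $\delta_e=-\ln|t_j(e)|$. This is bounded
for $e\in\Gamma$ and tends to $+\infty$ for $e\notin\Gamma$. These points
therefore stay within a bounded distance of the subspace on which
$\delta_e=0$ for all $e\in\Gamma$. Take one large $j$, and let $(v,y)$ be the
nearest point of that subspace. Then $y>0$, and $\delta_e(v,y)>0$ for all
$e\notin\Gamma$. Thus $h=v/y$ is a height function with $\Gamma(h)=\Gamma$.

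It remains to remove the coefficients $t(e)$. Put
$b_j(\mu)=a_j(\mu)R_j^{-h(\mu)}$, so that $t_j(e)=b_j(\mu')/b_j(\mu)$ on
$\Gamma$. Choose a base point $\mu_0$ in each connected component of the
graph formed by the box and the arrows. For $\mu$ in that component,
$b_j(\mu)/b_j(\mu_0)$ is a product of factors $t_j(e)^{\pm1}$ with
$e\in\Gamma$, and has a limit $c(\mu)\ne0$. Hence $t(e)=c(\mu')/c(\mu)$ on
$\Gamma$, and $\pi=C\pi_hC^{-1}$ with $C=\sum_\mu c(\mu)P_\mu$.

An equivalence between $\pi_h$ and $\pi_{h'}$ commutes with $M$ and is
therefore diagonal in $\mu$. By (\ref{blocks}), it exists exactly when
$\Gamma(h)=\Gamma(h')$. The height functions modulo constants form a convex
polytope, defined by the inequalities $h(\mu')-h(\mu)\le1$ for neighbors.
Since $\Gamma(h)$ lists the inequalities that are saturated, it labels the
face which contains $h$ in its relative interior.

Every invariant subspace is a sum of some of the $F_\mu$. So $\pi_h$ is
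indecomposable exactly when the arrows connect the box, that is, when $h$ is
a vertex. In that case $h(\mu)-h(\mu')$ is an integer with the parity of
$|\mu-\mu'|$, and $h$ changes by $\pm1$ between any two neighbors. If $h=0$ at
a chosen corner, then $h$ modulo 3 colors the box so that neighbors have
different colors. Conversely, such a coloring defines steps $\pm1$. Their sum
around an elementary square is even, divisible by 3, and at most 4 in size.
It is therefore zero, and the steps integrate to a height function. We have
proved the following.

\medskip\noindent{\bf Result 1.} {\em Up to equivalence, the contractions of
$U_\lambda$ are the representations (\ref{pih}). They correspond one-to-one
to the nonempty faces of the polytope of height functions on $\Bx(\lambda)$,
the polytope itself included. The indecomposable ones correspond to the
vertices, and thus to the proper three-colorings of the box with the color of
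one corner fixed.}\medskip

Similar systems of inequalities describe invariant lattices in integral
representation theory \cite{plesken}. For $D=4$ the polytope is a cube, and
spin $s$ has $3^{2s}$ contractions, of which $2^{2s}$ are indecomposable. For
$D=6$ and $7$ the box is a rectangle, and counting the indecomposable
contractions is the problem of square ice \cite{lieb}.

When the box contains a square, the commutation relations alone do not give
this list. For $D=6$ and $\lambda=(\frac32,\frac12)$, the box is a single
square. Draw arrows from two opposite corners to the other two, with
arbitrary nonzero coefficients. All products $N_aN_b$ vanish, so this is a
representation of $e(4)$. The alternating product of the four coefficients is
an invariant of it, and only the value 1 gives a contraction.

We shall use two more properties of $\pi_h$. By (\ref{blocks}), the vectors
annihilated by all translations are the sum of the $F_\nu$ from which no
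arrow starts. We call these $\nu$ the {\em peaks} of $h$. Secondly,
\begin{equation}\label{max}
h(\mu)=\max_{\nu\ {\rm peak}}\bigl(h(\nu)-|\mu-\nu|\bigr).
\end{equation}
Indeed, no term on the right exceeds $h(\mu)$. Following arrows from $\mu$,
we reach a peak $\nu$ in $h(\nu)-h(\mu)\ge|\mu-\nu|$ steps, and this peak
gives equality.

\section{Covariant Fields in Light-cone Coordinates}\label{boosts}

Let $e_a,e_z,e_t$ be an orthonormal basis of space-time with
$e_t\cdot e_t=-1$, and introduce the null vectors
\[
k=(e_z+e_t)/2,\qquad\bar k=(e_z-e_t)/2 .
\]
With $(v\wedge w)u=v(w\cdot u)-w(v\cdot u)$, the Lorentz generators are
\[
J_{ab}=e_a\wedge e_b,\quad N_a=e_a\wedge k,\quad
\bar N_a=e_a\wedge\bar k,\quad H=e_t\wedge e_z .
\]
The $J_{ab}$ and $N_a$ span the little algebra $e(n)$ of $k$, and
$Y_a=N_a+\bar N_a$. The operators $N_a$ raise the eigenvalue of $H$ by one,
and the $\bar N_a$ lower it by one. The boost which brings a particle of mass
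$m$ from rest to energy $E$ and momentum $p$ is $B(R)=R^H$, with $R=(E+p)/m$.
It gives
\begin{equation}\label{boost}
R^{-1}B(R)Y_aB(R)^{-1}=N_a+R^{-2}\bar N_a .
\end{equation}

Let a field take values in a Lorentz representation $V$. Its rest-frame
polarizations for a multiplet $U$ are given by a map $f:U\to V$ which
commutes with $K$, and which may depend on the mass. For any invertible $A$,
the map $\phi=B(R)fA^{-1}$ satisfies
\begin{equation}\label{inter}
J_{ab}\,\phi=\phi\,AJ_{ab}A^{-1},\qquad
(N_a+R^{-2}\bar N_a)\,\phi=\phi\,R^{-1}AY_aA^{-1}.
\end{equation}
Suppose that $\phi_j=B(R_j)f_jA_j^{-1}$ tends to an injective map $\iota$.
Then the boosted polarization spaces $B(R_j)f_jU$ tend to $\iota U$. The
$\phi_j$ have convergent left inverses, so (\ref{inter}) shows that the limits
(\ref{def}) exist. It also shows that $\iota$ identifies this contraction
$\pi$ with the action of $e(n)$ on $\iota U$. We then say that $V$ {\em
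realizes} $\pi$.

Let $V[w]$ be the eigenspace $H=w$, and $Q_w$ the projector onto it. The
irreducible Lorentz representations $V_{L,\nu}$ are labeled by a helicity
$\nu$ and a number $L\ge|\nu_1|$ with $L-\nu_1$ integral. We use two standard
facts about them \cite{books,distler}.

\begin{itemize}
\item[(a)] The vectors annihilated by all $N_a$ form the top eigenspace
$V[L]\cong F_\nu$. The other eigenspaces $V[L-q]$ are obtained from it by
applying the polynomials of degree $q$ in the commuting $\bar N_a$.
\item[(b)] $V_{L,\nu}$ contains $U_\lambda$ if and only if
$\nu\in\Bx(\lambda)$ and $\lambda_1\le L$, and then exactly once.
\end{itemize}

The $N_a$ commute and are nilpotent. By (a), every nonzero subspace of
$V_{L,\nu}$ which they preserve therefore contains a nonzero vector of
$V[L]$.

Let us now boost a fixed copy of $U_\lambda$ in an arbitrary $V$. Let
$h(\mu)$ be the largest $w$ with $Q_wF_\mu\neq0$, and put
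$\iota=\sum_\mu Q_{h(\mu)}P_\mu$. This map commutes with $M$ and is nonzero on
each of the inequivalent $F_\mu$, so it is injective. With $A(R)$ as in
Eq.~(\ref{AR}), we have on $U_\lambda$
\begin{equation}\label{lead}
B(R)A(R)^{-1}=\iota+O(1/R).
\end{equation}
Hence $R^{-1}AY_aA^{-1}$ converges. Its blocks are
$R^{h(\mu')-h(\mu)-1}P_{\mu'}Y_aP_\mu$, so (\ref{blocks}) forces $h$ to be a
height function. The limiting polarization space $\iota U_\lambda$ thus
carries $\pi_h$.

For $V=V_{L,\nu}$ we can compute $h$. The space $\iota U_\lambda$ is
preserved by $e(n)$, so it meets $V[L]$, and then contains it. This means
that $h(\nu)=L$. Since $h$ is a height function,
\begin{equation}\label{lower}
h(\mu)\ge L-|\mu-\nu| .
\end{equation}
On the other hand, $V[L-q]$ is by (a) a quotient of
${\rm Sym}^q(\C^n)\otimes F_\nu$. The multiplicity of $F_\mu$ in a product
$G\otimes F_\nu$ is at most that of the weight $\mu-\nu$ in $G$
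\cite{books}. The weights of $\C^n$ are the $\pm\epsilon_i$, together with
$0$ for odd $n$. So the weight $\mu-\nu$ is absent from ${\rm Sym}^q(\C^n)$
for $q<|\mu-\nu|$, and occurs once for $q=|\mu-\nu|$. For even $n$ it is also
absent for $q=|\mu-\nu|+1$. Thus (\ref{lower}) is an equality, and we obtain
the following.

\medskip\noindent{\bf Result 2.} {\em Let $U_\lambda\subset V_{L,\nu}$, and let
$u\neq0$ be a vector of helicity $\mu$ in $U_\lambda$. Then
\begin{equation}
B(R)u=R^{\,L-|\mu-\nu|}\bigl(\iota u+O(1/R)\bigr),\qquad\iota u\ne0,
\end{equation}
and the error is $O(1/R^2)$ for even $D$. The space $\iota F_\mu$ is the only
copy of $F_\mu$ in $V[L-|\mu-\nu|]$. On the limiting polarizations, the
translations act by
\begin{equation}
N_a\,\iota=\iota\sum_{|\mu'-\nu|=|\mu-\nu|-1}P_{\mu'}Y_aP_\mu .
\end{equation}}

The boost keeps the half of each transverse rotation which moves the
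helicity toward $\nu$, and the resulting representation does not depend on
$L$. The space $\iota F_\mu$ does not depend on $\lambda$. Two spins in the
same irreducible field therefore have the same limiting polarizations in
every helicity they share. The familiar instance is the longitudinal vector
boson, whose polarization becomes parallel to the gradient of a scalar.

We turn to the converse. Now $U$ is any representation of $K$, possibly
reducible, and $\pi$ is any contraction (\ref{def}) of it. Let $F_\nu$ occur
$d>0$ times in $U$. Take $V=V_{L,\nu}$ with $L\ge\lambda_1$ for every spin
$\lambda$ in $U$. By (b) and (\ref{box}), the maps $f:U\to V$ commuting with
$K$ form a space of dimension exactly $d$. (Comparisons of this kind between
$K$ and $M$ multiplicities go back to Lepowsky and Wallach \cite{lw}.) Hence
\[
X_j=\{B(R_j)fA_j^{-1}\}
\]
is a $d$-dimensional space of linear maps from $U$ to $V$.

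Let $X$ be the space of maps $\phi:U\to V$ which intertwine $\pi$ with the
action of $e(n)$ on $V$. The image of a nonzero $\phi\in X$ meets $V[L]$, so
$Q_L\phi\ne0$. Thus
\begin{equation}\label{top}
X\longrightarrow{\rm Hom}_M(\pi,V[L]),\qquad\phi\longmapsto Q_L\phi ,
\end{equation}
is injective. Its target has dimension $d$, because $\pi$ and $U$ are
equivalent under $M$.

The Grassmannian of $d$-dimensional subspaces is compact, and by
(\ref{inter}) every accumulation point of the $X_j$ is contained in $X$. Since
$\dim X\le d$, it follows that $\dim X=d$, that $X_j\to X$, and that
(\ref{top}) is a bijection. In other words, every $M$-map from $\pi$ to
$F_\nu$ is the top component of some $\phi\in X$, and this $\phi$ is a limit
of maps $B(R_j)f_jA_j^{-1}$.

Let $U_0$ be the space of vectors annihilated by all $\pi(N_a)$, and
decompose it under $M$ as
\begin{equation}\label{soc}
U_0=F_{\nu^{(1)}}\oplus\dots\oplus F_{\nu^{(\kappa)}} .
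\end{equation}
Choose a projection of $U$ onto $U_0$ which commutes with $\pi(M)$. By the
preceding paragraph, its $\kappa$ components are the top components of maps
$\phi_\alpha:U\to V_{L_\alpha,\nu^{(\alpha)}}$, each a limit of boosted
rest-frame polarizations. The map $\iota=\phi_1\oplus\dots\oplus\phi_\kappa$
is injective on $U_0$. Its kernel is preserved by the commuting nilpotent
operators $\pi(N_a)$, and would meet $U_0$ if it were nonzero. Hence $\iota$
is injective.

Finally, if any $V$ realizes $\pi$, then $\iota U_0$ consists of vectors
annihilated by the $N_a$. By (a), each irreducible component of $V$ supplies
just one $F_\nu$ of such vectors. This proves the following.

\medskip\noindent{\bf Result 3.} {\em Every contraction $\pi$ of every
finite-dimensional representation $U$ of $Spin(D-1)$ is the infinite-momentum
limit of a covariant field. With the notation of Eq.~(\ref{soc}), it is
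realized by
\[
V=V_{L_1,\nu^{(1)}}\oplus\dots\oplus V_{L_\kappa,\nu^{(\kappa)}}
\]
whenever every $L_\alpha$ is at least the largest $\lambda_1$ in $U$. Every
field which realizes $\pi$ has a direct summand of this form, for some values
of the $L_\alpha$. The least number of irreducible components is therefore
$\kappa$.}\medskip

For irreducible $U$, the number $\kappa$ counts the peaks of $h$, and the
polarizations can be written down. Let $f_\alpha$ embed $U_\lambda$ in
$V_{L_\alpha,\nu^{(\alpha)}}$, and take
\begin{equation}\label{explicit}
f=\bigoplus_\alpha R^{\,h(\nu^{(\alpha)})-L_\alpha}f_\alpha .
\end{equation}
By Result~2 and Eq.~(\ref{max}), $B(R)fA(R)^{-1}$ has an injective limit. If
$\pi_h$ is indecomposable, the differences of $h$ are integers, and we can
choose $L_\alpha=h(\nu^{(\alpha)})+{\rm const}$. No mass-dependent
coefficients are then needed.

The irreducible fields give exactly one contraction for each point of the
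box. For example, the spin $\lambda=(2,1)$ in $D=6$ has a $2\times3$ box and
$2\cdot3\cdot3=18$ indecomposable contractions. Six of them come from
irreducible fields, and the other twelve require reducible ones.

\section{Gauge Transformations for Mixed Symmetry}\label{gauge}

Let $\tau$ be a Young diagram with $|\tau|$ cells and at most $r$ rows. For a
complex vector space $G$, let $S_\tau(G)$ denote the tensors of symmetry
$\tau$ over $G$. We recall the classical description of the orthogonal
representations \cite{books,ss}, for a diagram $\sigma$ with at most $N/2$
rows. The traceless part of $S_\sigma(\C^N)$ has highest weight $\sigma$. The
$\gamma$-traceless Dirac spinor-tensors of symmetry $\sigma$ have highest
weight $\sigma+(\frac12,\dots,\frac12)$. Each space is irreducible, unless $N$
is even and the last entry of the weight is nonzero. In that case it is the
sum of two irreducible parts, which differ in the sign of that entry.

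A massive tensor potential of type $\tau$ has as its rest-frame
polarizations the traceless part $U$ of $S_\tau(e_t^\perp)$. This is
$U_\lambda$ with $\lambda=\tau$. A massless potential of momentum $k$ in the
transverse traceless gauge has the polarization space
\[
Z=\mbox{traceless part of }S_\tau(k^\perp),\qquad k^\perp=\C k\oplus\C^n .
\]
Expand the elements of $Z$ in the basis $k,e_a$. Let $Z_q$ consist of those
in which every term has at least $q$ factors of $k$. Then $Z_1$ is the space
of {\em pure-gauge} polarizations, namely the elements of $Z$ of the form
\begin{equation}\label{pure}
\psi_{\alpha_1\dots\alpha_{|\tau|}}
=\sum_jk_{\alpha_j}\,\xi^{(j)}_{\alpha_1\dots\widehat{\alpha_j}\dots\alpha_{|\tau|}} .
\end{equation}
Indeed, both conditions say that the terms without any factor $k$ vanish.

The boosted polarizations are traceless, of symmetry $\tau$, and transverse
to $R^{-1}B(R)e_t=k-R^{-2}\bar k$. Their limit $\iota U$ is therefore
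contained in $Z$. To see that it fills $Z$, we use the branching rule of the
general linear group,
\[
S_\tau(\C k\oplus\C^n)\cong
\bigoplus_{\tau_{i+1}\le\sigma_i\le\tau_i}S_\sigma(\C^n),
\]
in which the term $\sigma$ has $|\tau|-|\sigma|$ factors of $k$.

For a set $I$ of slots, let $\psi_I$ be the tensor over $\C^n$ which
multiplies the factors $k$ placed in exactly those slots. Since $k$ is
orthogonal to all of $k^\perp$, the tensor $\psi$ is traceless if and only if
every $\psi_I$ is. By Schur-Weyl duality, the component of $\psi$ in
$S_\sigma(\C^n)$ is a linear combination of the $\psi_I$ with permuted
indices. So $Z$ embeds in the sum of the traceless parts of the
$S_\sigma(\C^n)$. By (\ref{box}), with $\sigma_i=|\mu_i|$, this sum has the
dimension of $U$. Hence $\iota U=Z$, and helicity $\mu$ carries
\begin{equation}\label{count}
q(\mu)=\sum_{i=1}^r(\lambda_i-|\mu_i|)
\end{equation}
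factors of $k$. As $H$ counts these factors, the height function is $h=q$.
This agrees with Eq.~(\ref{main}) for $L=\tau_1$ and
$\nu=(\tau_2,\dots,\tau_r,0)$.

For a fermion, let $\Delta$ be the space of Dirac spinors and $\Delta_+$ an
eigenspace of $\gamma(e_t)$. We take for $U$ and $Z$ the $\gamma$-traceless
parts of $\Delta_+\otimes S_\tau(e_t^\perp)$ and
$\ker\gamma(k)\otimes S_\tau(k^\perp)$. Now $\lambda_i=\tau_i+\frac12$ for
$i\le r$, with $\lambda_{r+1}=\pm\frac12$ for odd $n$. On $B(R)\Delta_+$, the
operator $\gamma(k-R^{-2}\bar k)$ is a scalar of size $1/R$, so again
$\iota U\subset Z$. The space $\ker\gamma(k)=\Delta[\frac12]$ is the Dirac
spinor space of the $\gamma(e_a)$, and $\psi$ is $\gamma$-traceless if and
only if every $\psi_I$ is. The same count, with $\sigma_i=|\mu_i|-\frac12$,
gives $\iota U=Z$, Eq.~(\ref{count}), and $h=q+\frac12$.

In both cases, Sec.~\ref{boosts} shows that the translations act on $Z$ by
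$\pi_h$. Every arrow raises $q$ by one. Every $\mu$ with $q(\mu)\ge1$ is the
end of an arrow, since some $|\mu_i|<\lambda_i$ can be increased by one
within the box. The span of the $N_aZ_q$ is invariant under $M$, so it is a
sum of helicity spaces, and by (\ref{blocks}) it equals $Z_{q+1}$.

\medskip\noindent{\bf Result 4.} {\em For a tensor or spinor-tensor potential
of any symmetry $\tau$ with at most $r$ rows, the massive polarizations tend
to the whole massless polarization space $Z$. The contracted transverse
rotations satisfy
\[
{\rm span}\,\{N_{a_1}\cdots N_{a_q}Z\}=Z_q\qquad(q\ge1).
\]
In particular, they change every polarization by a gauge transformation
(\ref{pure}), and these changes span all the pure-gauge polarizations. The
quotient $Z/Z_1$ consists of the helicities with $|\mu_i|=\lambda_i$ for all
$i\le r$.}\medskip

For even $D$ this covers every spin. For odd $D$ it leaves out only the
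self-dual spins with $|\lambda_{r+1}|\ge1$, to which Results 1 to 3 still
apply.

\section{Outlook}\label{outlook}

We started from two contractions of spin one in four dimensions, and from a
boost which selects one of them. We have found that, for finite-dimensional
representations, the contractions of the massive little group are the same
as the infinite-momentum limits of covariant fields. For a single spin, both
are classified by height functions.

Spin one in four dimensions has nine contractions, and Table~II lists the
four indecomposable ones. The cylinder of Ref.~\cite{kim96} has one peak and
belongs to the four-potential. The plane has two peaks, so no irreducible
field produces it. By Eq.~(\ref{explicit}), it is the limit of the field
strength of the same massive particle. The unitary limit of
Ref.~\cite{nguyen} corresponds to a constant height function, for which every
helicity is a peak.

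\begin{quote}Table II. The entries of Table I for spin one in four dimensions.\end{quote}
\begin{center}
\begin{tabular}{ccc}
Field & Arrows between helicities & Geometry\\[1mm]\hline\\[-2mm]
Four-potential & $-1\to0\leftarrow+1$ & Cylinder\\[2mm]
Field strength & $-1\leftarrow0\to+1$ & Plane\\[2mm]
One chiral half of it & $-1\to0\to+1$ & (complex)\\[2mm]
The other chiral half & $-1\leftarrow0\leftarrow+1$ & (complex)\\[2mm]\hline
\end{tabular}
\end{center}

Two problems lie beyond these results. For a reducible multiplet, Result~3
realizes every contraction but does not list them, because the numbers
$a_j(\mu)$ become matrices. Also, if the spin grows with the boost, the box
becomes infinite and continuous-spin representations can appear
\cite{iw53,kr}. It would be interesting to know what takes the place of the
height functions in these two cases.

\end{document}
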